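# The critical exponent for pointwise ergodic theorems along perturbed polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$ and $1<p<\infty$. We prove that $\lfloor n^d+\log^c n\rfloor$ is pointwise $L^p$-good if $c>\max(1,d/p)$, and that it is not if $0<c\le 1$ or $0<c<d/p$. Convergence in $L^2$ was previously known for $c>2^{d+1}-1$. In particular $\lfloor n^2+\log^2n\rfloor$ is $L^2$-good, which answers a question of Boshernitzan, Kolesnik, Quas and Wierdl. More generally, we find the critical exponent for every polynomial of rational type and every weight considered by Bergelson, Mondal and Son.

## 1. Introduction

A *system* is an invertible measure preserving map $T$ of a standard probability space $(X,\mu)$. We write $f^*$ for the conditional expectation of $f$ on the invariant sets. A *weight* is a function $W\to\infty$ whose derivative $w$ is eventually positive and non-increasing.

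Throughout, $a$ and $W$ lie in a common Hardy field. We take this field to be maximal, so it contains $x$ and the constants and is closed under $\exp$ and $\log$. We write $g\prec h$ if $g/h\to0$. Put
$$\mathbb A_Nf(x)=\frac1{W(N)}\sum_{n\le N}w(n)f(T^{\lfloor a(n)\rfloor}x),$$
where sums and integrals start at a large fixed point $x_0$. We call $a$ *$L^p$-good* for $W$ if these averages converge almost everywhere in every system, for every $f\in L^p$.

Except in Theorem 4(b), we assume that
$$a=P+r,\qquad P(x)=\sum_{i=0}^d\alpha_ix^i,\quad \alpha_d\ne0,\qquad 1\prec r\prec x^d,$$
where $r$ is *non-polynomial*: for each integer $i\ge0$, either $r\prec x^i$ or $r\succ x^i$.

### Previous results

For $W=x$ and $d\ge2$, Boshernitzan, Kolesnik, Quas and Wierdl [BKQW, Theorems 3.5–3.7] proved that $a$ is $L^2$-good if $r\succ\log^cx$ for some $c>2^{d+1}-1$. They showed that $x^d+\log^cx$ is not $L^2$-good if $0<c\le1$ or $0<c<2d/(d+2)$. Their Question 10.1 asks about $x^2+\log^2x$.

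Bergelson, Mondal and Son [BMS, Theorem 3.1] extended the positive result to weights. They assume $|r|\gg\log^\eta x$, where $\eta>1$ and $(\log x)^{\eta-1}\succ(\log W)^{2^{d+1}-2+\varepsilon}$. For logarithmic averages this covers $x^d+\log^cx$ when $c>1$. Their Question 1.19 asks about the remaining exponents, for both Cesàro and logarithmic averages.

### New results

Say that $P$ has *rational type* if $P-P(0)$ is a real multiple of an integer polynomial. In that case put
$$\kappa=\kappa(P)=1+\text{the largest multiplicity of a complex root of }P'.$$
Otherwise put $\kappa=d$. For $d\ge2$ we have $2\le\kappa\le d$.

**Theorem 1.** Let $d\ge2$ and $1<p<\infty$. Suppose that either

* (a) $|r|\gg(\log W)^c$ for some $c>\max(1,\kappa/p)$; or
* (b) some $\alpha_i/\alpha_d$ with $1\le i<d$ is irrational and is not a Liouville number.

Then $\mathbb A_Nf\to f^*$ almost everywhere, in every system and for every $f\in L^p$.

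The exponent in (a) is optimal for every weight and every polynomial of rational type.

**Theorem 2.** Let $P$ have rational type and degree $d\ge2$. Let $|r|\ll(\log W)^c$, where $c\ge1$.

* (a) If $1\le p<\kappa/c$, every aperiodic system has a nonnegative $f\in L^p$ with $\limsup\mathbb A_Nf=\infty$ almost everywhere. The same holds if $P=x^d$ and $p=d/c\ge(d+1)/2$.
* (b) If $c=1$, then $a$ is not $L^\infty$-good.

**Corollary 3.** Let $a=x^d+\log^cx$, where $d\ge2$ and $c>0$, and let $1<p<\infty$.

1. For Cesàro averages, $a$ is $L^p$-good if $c>\max(1,d/p)$. It is not $L^p$-good if $c\le1$ or $c<d/p$.
2. For Cesàro averages and $d=2,3$, it is $L^2$-good if and only if $c>d/2$.
3. For logarithmic averages, it is $L^p$-good for every $c>0$.

This answers [BKQW, Question 10.1]. It also answers [BMS, Question 1.19], apart from the single value $c=d/2$ when $d\ge4$. For this family and $p>1$, the only case we leave undecided is $c=d/p$ with $p<(d+1)/2$.

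Example 1.18 of [BMS] lists $d=2$, $0<c<2$ as bad, citing [BKQW, Theorem 3.6]. That theorem requires $r\prec\log x\,\exp((\log\log x)^m)$ with $m<1$, so it covers only $c\le1$. The range $1<c<2$ is in fact good.

Since $\pi$ is not a Liouville number [M], Theorem 1(b) shows that $\lfloor\pi n^2+n+\log n\rfloor$ is $L^p$-good for all $p>1$. This is listed as open in [DMW, §1.1].

We also settle Problems 1.14 and 1.7 of [BMS].

**Theorem 4.**

* (a) If $d=1$ and $r\succ\log W$, then $\mathbb A_Nf\to f^*$ almost everywhere for all $f\in L^1$.
* (b) A function $1\prec a\prec x$ is $L^1$-good if and only if $\log W\ll\log|a|$. If this condition fails, every aperiodic system has a set $E$ with $\limsup\mathbb A_N1_E=1$ and $\liminf\mathbb A_N1_E=0$ almost everywhere.

For Cesàro averages and general slope, [BMS] obtain (a) in $L^2$ when $r\succ\log^{2+\varepsilon}x$. The sufficiency in (b) is their Theorem 1.3. They prove divergence when $\log W\ge|a|^\varepsilon$.

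### Method

We use the circle method framework of Bourgain [B] and Ionescu–Wainger [IW]. Consider the $J$ blocks on which $\log W\asymp J$. On each block, $r$ is spread over an interval of length about $J^{c-1}$, and these intervals have different locations. Bounding the maximum over blocks by a sum costs $J^{1/p}$.

The new ingredient, Proposition 7, splits the distribution of polynomial values into two parts. One part is small enough to absorb the factor $J^{1/p}$. The other, once smoothed by $r$, maps $L^p$ to $L^s$ with a power saving independent of $s$. For that part the maximum costs only $J^{1/s}$, and $s$ can be as large as we like.

## 2. Notation and quoted results

Write $e(t)=e^{2\pi it}$ and $p'=p/(p-1)$. The letter $\ell$ denotes a prime. Positive constants $C,\delta$ may change from line to line.

A measure $\sigma$ acts by $\sigma F(y)=\int F(y+t)\,d\sigma(t)$, with symbol $\hat\sigma(\xi)=\int e(\xi t)\,d\sigma(t)$. We identify translation-invariant operators with their symbols. An operator on $\mathbb Z$ acts on functions on $\mathbb R$ coset by coset, with the same bounds.

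**Weyl's inequality** (see [GT, Proposition 4.3]). Let $0<\varepsilon<1/2$. If $|\sum_{1\le n\le N}e(\sum_{i=1}^d\beta_in^i)|\ge\varepsilon N$, there are integers $1\le q\le\varepsilon^{-C_d}$ and $b_i$ with $|q\beta_i-b_i|\le\varepsilon^{-C_d}N^{-i}$ for all $i$.

**Van der Corput's estimate** ([vdC]; an explicit form is quoted in [BMS, §3.2]). If $l\ge2$ and $|h^{(l)}|\asymp\rho$ on an interval $I$ of length at most $N$, then
$$\sum_{n\in I}e(h(n))\ll N\big(\rho+(\rho N^l)^{-1}+N^{-1}\big)^{2^{-l}}.$$

**Martingale convexity** [RX, Theorem 1]. For a conditional expectation $\mathbb E$ and $1<p\le2$,
$$\|f\|_p^2\ge\|\mathbb Ef\|_p^2+(p-1)\|f-\mathbb Ef\|_p^2.$$
The inequality is reversed for $2\le p<\infty$.

**Ionescu–Wainger theory.** Let $J$ be large, $2\le Q\le J^{O(1)}$ and $Z=\exp(\log^3J)$. Let $k$ be the largest number of distinct prime factors of an integer at most $Q$. Then $k\ll\log J/\log\log J$.

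Let $\Sigma$ be the set of rationals whose reduced denominator is a product of at most $k$ coprime prime powers, each at most $Q$. It contains all fractions with denominator at most $Q$, and its denominators are at most $Q^k=Z^{o(1)}$. Let $G=\prod_{\ell\le Q}\mathbb Z_\ell$, with Haar probability measure and with $\mathbb Z$ embedded diagonally. The following hold for $1<p<\infty$.

* **(IW1)** If $m$ is smooth and supported in $[-2/Z,2/Z]$, the norm of $\sum_{\alpha\in\Sigma}m(\xi-\alpha)$ on $L^p(\mathbb Z)$ is at most $J^{o(1)}$ times the norm of $m$ on $L^p(\mathbb R)$.
* **(IW2)** Let $H(y,x)=\sum_{\alpha\in\Sigma/\mathbb Z}H_\alpha(y)e(\alpha x)$, where each $H_\alpha\in L^p(\mathbb R)$ has spectrum in $[-2/Z,2/Z]$. Then $\|H(n,n)\|_{L^p(\mathbb Z)}$ and $\|H\|_{L^p(\mathbb R\times G)}$ agree up to a factor $J^{o(1)}$.

These are Tao's multiplier and major arc sampling theorems [T, §1], applied to the set of maximal prime powers up to $Q$. His constants are $\exp(O_p(k\log\log(k+10)))=J^{o(1)}$. His smallness condition holds because $Q^k=Z^{o(1)}$.

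Fix a smooth even function $\psi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

## 3. The arithmetic estimate

Let $R\in\mathbb Z[x]$ have degree $d\ge2$ and $R(0)=0$. Assume that the greatest common divisor of its coefficients is at most $B_0$. We treat two situations together:

* $\kappa=d$, and constants depend on $R$ only through $d$ and $B_0$;
* $\kappa=\kappa(R)$, and constants may depend on $R$.

Put $\kappa'=\kappa/(\kappa-1)$. For integers $t\ge0$, let $\nu_{\ell,t}$ be the image under $R$ of Haar measure restricted to $\{z\in\mathbb Z_\ell:|R'(z)|_\ell=\ell^{-t}\}$.

**Lemma 5.** The following hold uniformly in $\ell$ and $t$.

1. The density of $\nu_{\ell,t}$ is at most $d\ell^t$ and is constant on classes modulo $\ell^{2t+1}$.
2. It is supported on at most $d$ residue classes, each of measure at most $C\ell^{-\kappa't}$.
3. $|\hat\nu_{\ell,0}(b/\ell)|\le C\ell^{-1/2}$ if $\ell\nmid b$.

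*Proof.* (1) Suppose $|R'(z)|=\ell^{-t}$. Then $|R'|$ is constant on $z+\ell^{t+1}\mathbb Z_\ell$, and
$$R(z+\ell^{t+1}y)=R(z)+\ell^{2t+1}(uy+\ell g(y)),$$
where $u$ is a unit and $g\in\mathbb Z_\ell[y]$. The map $y\mapsto uy+\ell g(y)$ is an isometric bijection of $\mathbb Z_\ell$. So this ball contributes density $\ell^t$ on one class modulo $\ell^{2t+1}$. Each point has at most $d$ preimages, which gives (1).

(2) We use an $\ell$-adic analogue of Smale's mean value inequality. By Gauss's lemma, for $z\in\mathbb Z_\ell$,
$$|R'(z)|=\|R'\|\prod_{|\zeta|\le1}|z-\zeta|.$$
Here $\zeta$ runs over the roots of $R'$ in $\overline{\mathbb Q}_\ell$, with multiplicity, and $\|R'\|\ge1/(dB_0)$ is the largest absolute value of a coefficient. If the product is empty, only $\ell^t\le dB_0$ occurs, and the class $\mathbb Z_\ell$ will do.

Otherwise let $\zeta$ be a root nearest to $z$, and put $\rho=|z-\zeta|\le1$. Then $|R'(z)|\gg\rho^{\kappa-1}$. This is immediate when $\kappa=d$. For fixed $R$, any different root $\zeta'$ satisfies $|z-\zeta'|\ge|\zeta-\zeta'|\gg_R1$, because a fixed integer multiple of $(\zeta-\zeta')^{-1}$ is an algebraic integer.

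Factoring over all roots gives $R'(z+y)=R'(z)\sum_ic_iy^i$ with $|c_i|\le\rho^{-i}$. Formal integration yields
$$|R(z)-R(\zeta)|\le d\rho|R'(z)|\ll|R'(z)|^{\kappa'}.$$
A disc about $R(\zeta)$ meets $\mathbb Z_\ell$ in the empty set or in a residue class whose measure is at most the radius. This proves (2).

(3) For $\ell>dB_0$, this is Weil's bound $|\sum_{z\bmod\ell}e(bR(z)/\ell)|\le(d-1)\sqrt\ell$, after removing fewer than $d$ terms. The other primes are absorbed into $C$. ∎

Let $\mathbb E_\ell$ integrate out the $\ell$-th coordinate of $G$. For a set $S$ of primes up to $Q$, put
$$f_S=\prod_{\ell\in S}(1-\mathbb E_\ell)\prod_{\ell\notin S}\mathbb E_\ell\, f.$$
This is the part of $f$ with frequencies whose denominators have exactly the prime factors $S$. Applying martingale convexity in each coordinate gives, for $1<p\le2\le s<\infty$,
$$\sum_S(p-1)^{|S|}\|f_S\|_p^2\le\|f\|_p^2,\qquad \|f\|_s^2\le\sum_S(s-1)^{|S|}\|f_S\|_s^2.\tag{1}$$

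**Lemma 6.** Let $1<p<\infty$, and let $K_\ell$ be complex measures on $\mathbb Z_\ell$ of total variation $O(1)$. Then
$$\Big\|\sum_{1\le|S|\le k}\Big(\prod_{\ell\in S}K_\ell\Big)f_S\Big\|_p\le C^k\|f\|_p.$$

*Proof.* We use the tensorization argument familiar from hypercontractivity. The convex function $\Theta(z)=|1+z|^p-1-p\operatorname{Re}z$ is positive for $z\neq0$. It is comparable to $|z|^2$ near $0$ and to $|z|^p$ at infinity. Hence $\Theta(z)\asymp\Theta(|z|)$.

If $g$ has mean zero and $K$ has total variation $\varepsilon\le1$, Jensen's inequality gives
$$\|1+Kg\|_p^p-1=\int\Theta(Kg)\ll\varepsilon\int\Theta(|g|)\ll\varepsilon\big(\|1+g\|_p^p-1\big).$$
So there is a fixed $z_0>0$ such that $\mathbb E_\ell+zK_\ell(1-\mathbb E_\ell)$ is a contraction on $L^p$ for all complex $|z|\le z_0$. The product over $\ell$ is also a contraction. Apply Cauchy's estimate to its coefficients of $z,\dots,z^k$. ∎

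Call a finitely supported $\phi:\mathbb Z\to[0,\infty)$ *$\lambda$-regular* if
$$\|\phi\|_1\le2,\qquad\sum_h|\phi(h+1)-\phi(h)|\le1/\lambda.$$
We regard $\phi$ as a measure on $G$. The masses of two classes modulo $q$ differ by at most $1/\lambda$. Together with Parseval's identity, this gives
$$\phi(y+q\mathbb Z)\le\frac{\|\phi\|_1}q+\frac1\lambda,\qquad \sum_{b=1}^{q-1}|\hat\phi(b/q)|^2\le\frac{2q}\lambda.\tag{2}$$

Let $\nu=\bigotimes_\ell\sum_t\nu_{\ell,t}$ be the image of Haar measure on $G$ under $R$. Thus $\hat\nu(\alpha)$ is the mean of the periodic sequence $e(\alpha R(n))$. Put
$$Uf=\sum_{1\le|S|\le k}\nu f_S.$$

**Proposition 7.** Let $1<p<\infty$ and $c>\max(1,\kappa/p)$. There are $\delta>0$ and a splitting $U=U'+U''$ into translation-invariant operators such that
$$\|U''\|_{p\to p}\le C^kJ^{-1/p-\delta},\qquad \|\phi U'\|_{p\to s}\le C_s^kJ^{-\delta}$$
for every finite $s>\max(2,p)$ and every $J^{c-1}$-regular $\phi$. The constants do not depend on $J$ or $Q$, and $\delta$ does not depend on $s$.

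*Proof.* Put $\lambda=J^{c-1}$ and fix $1/(cp)<\sigma<1/\kappa$. For $1\le|S|\le k$ and $\mathbf t=(t_\ell)_{\ell\in S}$, define
$$u=\prod_{\ell\in S}\ell^{t_\ell},\qquad m=u^{\kappa'},\qquad b(\mathbf t)=\sum_{\ell\in S}\lfloor\kappa't_\ell\log_2\ell\rfloor.$$
Let $K_{S,\mathbf t}$ be the product of the measures $\nu_{\ell,t_\ell}$, $\ell\in S$, and Haar measure in the other coordinates. Then $U=\sum_{b\ge0}U_b$, where
$$U_bf=\sum_{1\le|S|\le k}\ \sum_{b(\mathbf t)=b}K_{S,\mathbf t}f_S.$$

Write $M=2^b$. In this sum $M\le m\le2^kM$. For each $S$ there are at most $C_\varepsilon^kM^\varepsilon$ terms, since $\sum_{\mathbf t}m^{-\varepsilon}\le(1-2^{-\varepsilon})^{-k}$. We prove the following three bounds for all $1<p<\infty$ and $s>\max(2,p)$, with $0<\theta\le1/2$ depending only on $p$:
$$\|U_b\|_{p\to p}\le C^kM^{-\sigma},\tag{3}$$
$$\|\phi U_b\|_{p\to s}\le C^kM^{-\sigma}(1+M/\lambda)^{1/p},\tag{4}$$
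$$\|\phi U_b\|_{p\to s}\le C^kM^2\lambda^{-\theta}.\tag{5}$$

*Proof of (3).* By Lemma 5, the mass of $\nu_{\ell,t}$ is $O(\ell^{t-\kappa't})=O(\ell^{-\kappa't/\kappa})$. Hence $K_\ell=\sum_tz^{\lfloor\kappa't\log_2\ell\rfloor}\nu_{\ell,t}$ has total variation $O(1)$ for $|z|\le2^\sigma$. Lemma 6 bounds $\sum_bz^bU_b$ by $C^k$ on this disc. Cauchy's estimate gives (3).

*Proof of (4).* The density of $K_{S,\mathbf t}$ is at most $d^ku$. It is supported on at most $d^k$ residue classes, each of measure at most $C^k/m$. Since $u/m=m^{-1/\kappa}$, (2) gives
$$\|\phi*K_{S,\mathbf t}\|_1\le C^km^{-1/\kappa},\qquad\|\phi*K_{S,\mathbf t}\|_\infty\le C^km^{-1/\kappa}(1+m/\lambda).$$
By Hölder's inequality,
$$\|\phi K_{S,\mathbf t}f_S\|_\infty\le C^km^{-1/\kappa}(1+m/\lambda)^{1/p}\|f_S\|_p.$$
For $p\le2$, sum over $\mathbf t$ and use both inequalities in (1), noting that convolutions commute with $f\mapsto f_S$. This proves (4) for $p\le2$. For $2<p<s$, interpolate between the $L^2\to L^s$ bound and (3) on $L^s$.

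*Proof of (5).* Let $q_1$ be the product of the primes $\ell\in S$ with $t_\ell=0$. By Lemma 5(1), each frequency $\alpha$ of $K_{S,\mathbf t}f_S$ is a nonzero multiple of $1/q$ modulo $1$, where
$$q=\prod_{\ell\in S}\ell^{2t_\ell+1}\le u^3q_1.$$
Every prime in $S$ divides the denominator of $\alpha$, so Lemma 5(3) gives $|\hat K_{S,\mathbf t}(\alpha)|\le C^kq_1^{-1/2}$. By Cauchy–Schwarz and (2),
$$\|\phi K_{S,\mathbf t}f_S\|_\infty\le C^k(u^3/\lambda)^{1/2}\|f_S\|_2.$$
Summing as before proves (5) for $p=2$, and hence for $p\ge2$, with $\theta=1/2$. For $p<2$, interpolate with (4) at the exponent $(1+p)/2$.

Now let $U''$ be the sum of the terms with $M>J^c$. By (3), its norm is at most $C^kJ^{-c\sigma}$, and $c\sigma>1/p$.

The remainder $U'$ has $O(\log J)$ terms. If $M\le\lambda^{\theta/4}$, then (5) gives $C^k\lambda^{-\theta/2}$. On the range $\lambda^{\theta/4}\le M\le J^c$, the function $M^{-\sigma}\max(1,M/\lambda)^{1/p}$ is largest at an endpoint. Its endpoint values are $\lambda^{-\sigma\theta/4}$ and $J^{1/p-c\sigma}$. Both are negative powers of $J$, so (4) completes the proof. ∎

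**Proposition 8.** Let $p,c$ be as in Proposition 7. For at most $J$ indices $j$, let $0<\eta_j\le1/(2Z)$ and let $\phi_j$ be $J^{c-1}$-regular. Put
$$V_j(\xi)=\sum_{\alpha\in\Sigma\setminus\mathbb Z}\hat\nu(\alpha)\hat\phi_j(\alpha)\psi\Big(\frac{\xi-\alpha}{\eta_j}\Big).$$
Then $\|\max_j|V_jg|\|_{L^p(\mathbb Z)}\ll J^{-\delta}\|g\|_{L^p(\mathbb Z)}$ for some $\delta>0$.

*Proof.* We may assume that $g(n)=\int_0^1\tilde g(\xi)e(n\xi)\,d\xi$ is finitely supported. On $\mathbb R\times G$ define
$$\Gamma_\eta(y,x)=\sum_{\alpha\in\Sigma/\mathbb Z}e(\alpha x)\int\psi(\theta/\eta)\tilde g(\alpha+\theta)e(y\theta)\,d\theta.$$
By (IW1) and (IW2), the function $\gamma(y)=\|\Gamma_{1/Z}(y,\cdot)\|_{L^p(G)}$ satisfies $\|\gamma\|_p\le J^{o(1)}\|g\|_p$. The function $\Gamma_{\eta_j}$ is obtained from $\Gamma_{1/Z}$ by applying the symbol $\psi(\cdot/\eta_j)$ in $y$. Therefore
$$\|\Gamma_{\eta_j}(y,\cdot)\|_{L^p(G)}\ll\mathcal M\gamma(y),$$
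where $\mathcal M$ is the Hardy–Littlewood maximal operator.

Put $H_j'=\phi_jU'\Gamma_{\eta_j}$ and $H_j''=\phi_jU''\Gamma_{\eta_j}$, with the operators acting in $x$. Then $V_jg(n)=H_j'(n,n)+H_j''(n,n)$. By (IW2) and Proposition 7,
$$\sum_j\sum_n|H_j''(n,n)|^p\le J^{-p\delta+o(1)}\|g\|_p^p.$$

For $H_j'$, choose an even integer $s>\max(2,p,2/\delta)$. Let $\Psi$ be the kernel with symbol $\psi(Z\,\cdot)$. We claim that a function $h$ on $G$ with frequencies in $\Sigma$ satisfies
$$\sum_n|\Psi(n-y)||h(n)|^s\ll\|h\|_{L^s(G)}^s.\tag{6}$$
Indeed, $|h|^s$ has $Z^{o(1)}$ frequencies, with denominators at most $Q^{ks}=Z^{o(1)}$, and each Fourier coefficient is bounded by the mean. Summing geometric series shows that its average over any interval of length $Z$ is at most twice its mean. The rapid decay of $\Psi$ at scale $Z$ gives (6).

We have $H_j'(n,n)=\int\Psi(n-y)H_j'(y,n)\,dy$. Hölder's inequality and (6) now give
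$$\begin{aligned}\sum_n\max_j|H_j'(n,n)|^p&\ll\int\sum_n|\Psi(n-y)|\Big(\sum_j|H_j'(y,n)|^s\Big)^{p/s}dy\\&\ll\int\Big(\sum_j\|H_j'(y,\cdot)\|_{L^s(G)}^s\Big)^{p/s}dy\\&\le J^{p(1/s-\delta)+o(1)}\|\mathcal M\gamma\|_p^p.\end{aligned}$$
Since $1/s<\delta/2$, the proposition follows. ∎

## 4. Proof of Theorem 1

### 4.1. Reductions

By Abel summation, convergence of $W_1$-averages implies convergence of $W$-averages to the same limit whenever $w/W_1'$ is eventually non-increasing. This always applies to $W_1=x$.

Under hypothesis (a), choose $\max(1,\kappa/p)<c_1<c$ and put $W_1=\exp(|r|^{1/c_1})\succ W$. If $W_1\prec x$, then $W_1$ is a weight and $w/W_1'$ decreases to $0$, so we may replace $W$ by $W_1$. Otherwise $|r|\gg\log^{c_1}x$, and we replace $W$ by $x$. Under hypothesis (b), we replace $W$ by $x$.

Since ratios in a Hardy field have limits, after renaming $c$ we are in one of three cases.

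* **(I)** $|r|=(\log W)^{c+o(1)}$, with $\max(1,\kappa/p)<c<\infty$.
* **(II)** $W=x$, and $r$ grows faster than every power of $\log x$.
* **(III)** $W=x$, $|r|\ll\log^cx$ for some $c$, and hypothesis (b) holds.

We need derivative estimates. As $r$ is non-polynomial, each $g=r^{(i)}$ tends to $0$ or $\pm\infty$. So $g'/g$ is not integrable, and comparison in the Hardy field gives $|g'/g|\gg1/(x\log^2x)$. If $\log|g|=O(\log x)$, L'Hôpital's rule gives $g'/g=O(1/x)$. By induction both bounds hold for every $i$.

Consequently $a'\sim d\alpha_dx^{d-1}$ and $a^{(d)}\to d!\alpha_d$. Also $|r^{(d+1)}|\ll1/x$, and this derivative varies by a bounded factor on dyadic intervals. Finally,
$$\Lambda(x):=x^{d+1}|r^{(d+1)}(x)|\gg|r(x)|(\log x)^{-2d-2}.\tag{7}$$
In case (I), L'Hôpital's rule gives $xr^{(i+1)}/r^{(i)}\to-i$ and $r'/r\sim cw/(W\log W)$. Hence
$$\Lambda\asymp x|r'|,\qquad |r'|=(\log W)^{c-1+o(1)}\,w/W.\tag{8}$$

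Fix $\tau>1$. Define $N_j$ by $W(N_j)=\tau^j$, and put $I_j=(N_j,N_{j+1}]$ and $\omega_j=\tau^{j+1}-\tau^j$. Concavity gives $xw\ll W$, so $N_{j+1}/N_j$ is bounded below by a constant greater than $1$. In particular, $N_J$ eventually exceeds every fixed power of $Z$. For functions on $\mathbb R$, put
$$A_jF(y)=\frac1{\omega_j}\sum_{n\in I_j}w(n)F(y+a(n)),\qquad B_jF(y)=\frac1{\omega_j}\int_{I_j}F(y+a(t))w(t)\,dt.$$

**Proposition 9.** In each of the three cases there is $\delta>0$ such that, for all $F$ with spectrum in a fixed bounded interval,
$$\Big\|\max_{J\le j<2J}|(A_j-B_j)F|\Big\|_p\ll J^{-\delta}\|F\|_p.$$

### 4.2. Proof of Proposition 9

Absorb $P(0)$ into $r$. Multiplying $a$ by a constant and dilating $F$, we may assume that $\alpha_d$ is a positive integer and that $F$ has spectrum in $[-1/4,1/4]$. If $P$ has rational type, it now lies in $\mathbb Q[x]$.

Choose a Schwartz function $\varphi\ge0$ such that $\hat\varphi$ is supported in $[-1/2,1/2]$ and has no zero on $[-1/4,1/4]$. Then $F$ is the image under $\varphi$ of a function of norm $O(\|F\|_p)$. It therefore suffices to prove the estimate, for all $F\in L^p$, for the operators
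$$D_j(\xi)=\hat\varphi(\xi)\big(\hat A_j(\xi)-\hat B_j(\xi)\big).$$
These are uniformly bounded on $L^1$ and $L^\infty$.

The image of $w\,dt$ under $a$ has the non-increasing density $(w/a')\circ a^{-1}$ on $[a(x_0),\infty)$. Hence $\sup_jB_j|F|$ is dominated by a constant times a fixed translate of $\mathcal MF$. Integration by parts also gives
$$|\hat B_j(\xi)|\ll(|\xi|N_j^d)^{-1}.\tag{9}$$

Below, $J\le j<2J$ and $|\xi|\le1/2$.

**Step 1: exponential sums.** Let $I\subset[N,2N]$ be an interval. If $|\xi|\le N^{1/2-d}$, the sum and the integral of $e(\xi a)$ over $I$ differ by $O(1+|\xi|N^d)=O(N^{1/2})$. Otherwise the integral is $O(N^{1/2})$. We then estimate the sum by van der Corput's bound, once with $l=d$, $\rho=|\xi|$, and once with $l=d+1$, $\rho=|\xi|\Lambda(N)N^{-d-1}$.

To insert the weight we use partial summation. Suppose $I\subset I_j$ is an interval and a complex measure $\sigma$ satisfies $|\sigma(I\cap(-\infty,t])|\le\varepsilon t$ for $t\in I$. Since $tw(t)\ll\omega_j$ on $I$ and $\int_It|w'|\ll\omega_j$,
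$$\frac1{\omega_j}\Big|\int_Ihw\,d\sigma\Big|\ll\varepsilon\Big(\sup_I|h|+\int_I|h'|\Big).\tag{10}$$
Put $\Lambda_j=\inf_{I_j}\Lambda$. Summing over dyadic intervals and using (10), we obtain
$$|D_j(\xi)|\ll\Big(N_j^{-1/2}+\min\{|\xi|,(|\xi|\Lambda_j)^{-1}\}\Big)^{2^{-d-1}}.\tag{11}$$

The minimum is at most $\Lambda_j^{-1/2}$. In case (II), (7) shows that (11) decays faster than every power of $J$. Interpolation gives $\|D_j\|_{p\to p}\ll J^{-2}$, which settles that case.

In cases (I) and (III) we have $\int_{I_j}|r'|\ll J^{c+1}$. Fix $L\ge c+3$, depending only on $c$ and $p$, so large that the following holds by interpolation. An operator with $L^2$ norm $O(J^{c+1-L})$, and with norm at most $J^{o(1)}$ on each $L^{p_1}$, $1<p_1<\infty$, has $L^p$ norm $O(J^{-2})$.

Put $Q_1=J^{C_dL}$ and
$$E_N(\xi)=\frac1N\sum_{1\le n\le N}e(\xi P(n)).$$
By Weyl's inequality, $|E_N(\xi)|>J^{-L}$ implies that there are integers $q,b_i$ with
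$$1\le q\le Q_1,\qquad|q\xi\alpha_i-b_i|\le Q_1N^{-i}\quad(1\le i\le d).\tag{12}$$
Applying (10) with $h=e(\xi r)$ gives two facts about an interval $I\subset I_j$.

* **(Min)** If $|E_N(\xi)|\le J^{-L}$ for all $N\in\overline I$, then $I$ contributes $O(J^{c+1-L})$ to $\hat A_j(\xi)$.
* **(Maj)** Suppose that on $I$ the sequence $e(\xi P(n))$ is within $\varepsilon$ of a unimodular sequence with period at most $Z$ and mean $g$. Then $I$ contributes $g\,\omega_j^{-1}\int_Ie(\xi r)w\,dt+O(\varepsilon+1/Z)$.

**Step 2: decay for one block.** In case (I) we claim that
$$\|D_j\|_{p\to p}\ll J^{-\delta}.\tag{13}$$
By interpolation it suffices to bound the symbol. Put $\varepsilon=(c-1)/2$. If $\Lambda\ge(\log W)^\varepsilon$ eventually, or if $|\xi|\le J^{-\varepsilon}$, use (11).

Otherwise $|\xi|>J^{-\varepsilon}$, so $\hat B_j(\xi)\ll1/Z$ by (9). Moreover, (8) gives $tw(t)/\omega_j\le J^{-\varepsilon+o(1)}$ on $I_j$.

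Consider those $N\ge N_J$ with $|E_N(\xi)|>J^{-L}$. The fractions $b_i/q$ in (12) are the same for all of them, because distinct such fractions differ by at least $Q_1^{-2}$. Put
$$N_\xi=\min_i|\xi\alpha_i-b_i/q|^{-1/i}\in(0,\infty],$$
or $N_\xi=0$ if there is no such $N$. Every such $N$ is at most $Q_1N_\xi$.

Split $I_j$ at $N_\xi/Z$ and $ZN_\xi$. The upper part contributes $O(J^{-2})$ by (Min). The middle part contributes at most $J^{-\varepsilon+o(1)}\log Z$ trivially. On the lower part $I$, (Maj) applies with error $O(1/Z)$. As $w/r'$ is monotone, integration by parts and (8) give
$$\frac1{\omega_j}\Big|\int_Ie(\xi r)w\,dt\Big|\ll\sup_{I_j}\frac w{\omega_j|\xi r'|}\le J^{-\varepsilon+o(1)}.$$
This proves (13).

**Step 3: reduction to a rational polynomial.** If $P\in\mathbb Q[x]$, set $P_0=P$ and $N_*=\infty$.

Otherwise call $(N,\xi)$ *exceptional* if $N\ge N_J$, $ZN^{-d}\le|\xi|\le1/2$ and $|E_N(\xi)|>J^{-L}$. For such a pair, (12) gives
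$$1\le|b_d|\ll Q_1,\qquad|\alpha_i-\alpha_db_i/b_d|\ll Q_1N^{-i}.\tag{14}$$
If there is no exceptional pair, set $N_*=0$. If there is one, the fractions $b_i/b_d$ do not depend on the pair, again by separation. In that case set
$$P_0=\sum_{i=1}^d\frac{\alpha_db_i}{b_d}x^i,\qquad N_*=\min_i|\alpha_i-\alpha_db_i/b_d|^{-1/i}.$$
Every exceptional pair has $N\ll Q_1N_*$.

Suppose $N_j\ge ZN_*$. Use (Min) and (9) for $|\xi|\ge ZN_j^{-d}$, and use (11) for smaller $\xi$. This gives $D_j(\xi)\ll J^{c+1-L}$, and so $\|D_j\|_{p\to p}\ll J^{-2}$.

In case (III), (14) is impossible for large $J$: the denominator $b_d$ is polynomial in $J$, whereas $N$ is at least exponential. Thus $N_*=0$, and that case is complete.

In case (I), only $O(\log Z)$ blocks meet $[N_*/Z,ZN_*]$, and (13) handles them. It remains to treat
$$\mathcal J=\{j\in[J,2J):N_{j+1}\le N_*/Z\},$$
which we may assume is nonempty. On these blocks $P=P_0+O(1/Z)$.

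Let $v\ll Q_1$ be the least common denominator of the coefficients of $P_0$, and put $R=vP_0$. The coefficients of $R$ are $O(v)$. Their greatest common divisor is coprime to $v$ and divides $v\alpha_d$, so it is at most $\alpha_d$. Either $R$ is fixed or $\kappa=d$. Hence Section 3 applies uniformly in $J$. Take $Q=v\alpha_dQ_1$.

**Step 4: three frequency ranges.** Put $\tilde D_j(\xi)=D_j(v\xi)$. Let $\mathcal D<\infty$ be the $L^p$ operator norm of $F\mapsto\max_{j\in\mathcal J}|\tilde D_jF|$. By dilation invariance, it suffices to show that $\mathcal D\ll J^{-\delta}$. Define
$$\eta_j^+=ZN_j^{-d},\qquad\eta_j^-=Z^{-1}N_{j+1}^{-d},\qquad\Pi_j^\pm(\xi)=\sum_{\alpha\in\Sigma}\psi\Big(\frac{\xi-\alpha}{\eta_j^\pm}\Big).$$
The arcs in each sum are disjoint. Decompose
$$1=(1-\Pi_j^+)+\Pi_j^-+\Delta_j,\qquad\Delta_j=\Pi_j^+-\Pi_j^-.$$

*Far from $\Sigma$.* Where $1-\Pi_j^+\ne0$, we have $\operatorname{dist}(\xi,\Sigma)>\eta_j^+$. By (12) with $i=d$, this forces $|E_N(v\xi)|\le J^{-L}$ for all $N\ge N_j$. So (Min), (9), (IW1) and the choice of $L$ give
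$$\|\tilde D_j(1-\Pi_j^+)\|_{p\to p}\ll J^{-2}.$$

*Very close to $\Sigma$.* Let $\rho_j$ be the density of the image of $\omega_j^{-1}1_{I_j}w\,dt$ under $vr$. On its supporting interval, $\rho_j(vr(t))=w(t)/(v\omega_j|r'(t)|)$. This is monotone, and it is at most $J^{1-c+o(1)}$ by (8).

Fix $\max(1,\kappa/p)<c_2<c$. For large $J$ and $0\le u<1$, the sequence $\phi_{j,u}(h)=\rho_j(u+h)$ is then $J^{c_2-1}$-regular. It is supported in $|h|\le J^{O(1)}$.

Suppose $|v\xi|\le1/2$ and $|\xi-\alpha|\le2\eta_j^-$, with $\alpha\in\Sigma$. If $\alpha\in\mathbb Z$, then $\alpha=0$, and (11) gives $\tilde D_j(\xi)\ll1/Z$. Otherwise $|\xi|\ge1/Z$, and (9) gives $\hat B_j(v\xi)\ll1/Z$. On $I_j$ we have $e(v\xi P(n))=e(\alpha R(n))+O(v/Z)$, so (Maj) gives
$$\hat A_j(v\xi)=\hat\nu(\alpha)\hat\rho_j(\xi)+O(Z^{-1/2}).$$
The support bound on $\phi_{j,u}$ also gives
$$\hat\rho_j(\xi)=\int_0^1e(u\xi)\hat\phi_{j,u}(\xi)\,du=\int_0^1e(u\xi)\hat\phi_{j,u}(\alpha)\,du+O(1/Z).$$

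Let $V_{j,u}$ be the operator of Proposition 8 built from $\phi_{j,u}$ and $\eta_j^-$. We have shown that
$$\tilde D_j(\xi)\Pi_j^-(\xi)=\hat\varphi(v\xi)\int_0^1e(u\xi)V_{j,u}(\xi)\,du+O(Z^{-1/2}).$$
The error operator has norm $O(|\Sigma/\mathbb Z|)=Z^{o(1)}$ on $L^1$ and $L^\infty$. By interpolation its $L^p$ norm is $O(J^{-2})$. In the main term, the translation by $u$ and the positive convolution are independent of $j$. Minkowski's inequality and Proposition 8 therefore give
$$\Big\|\max_{j\in\mathcal J}|\tilde D_j\Pi_j^-F|\Big\|_p\ll J^{-\delta}\|F\|_p.$$

*The intermediate range.* The symbol $\psi(\theta/\eta_j^+)-\psi(\theta/\eta_j^-)$ is supported in $\eta_j^-\le|\theta|\le2\eta_j^+$. By lacunarity of $(N_j)$, these sets have overlap $O(\log Z)$. Any signed sum $m$ of these symbols thus satisfies $|m|+|\theta m'|\ll\log Z$. Mikhlin's theorem, (IW1) and Khintchine's inequality give
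$$\Big\|\Big(\sum_j|\Delta_jF|^2\Big)^{1/2}\Big\|_p\le J^{o(1)}\|F\|_p.\tag{15}$$

By (13), the map $(F_j)\mapsto(\tilde D_jF_j)$ has norm $O(J^{-\delta})$ on $L^p(l^p)$. For $p\ge2$, this and (15) suffice.

For $p<2$ we use the bootstrap of Nagel, Stein and Wainger [NSW]. Write $\tilde D_j=\tilde A_j-\tilde B_j$ as the difference of its two positive operators, and put $H=\max_j|F_j|$. Then
$$|\tilde D_jF_j|\le(\tilde A_j+\tilde B_j)H\le|\tilde D_jH|+2\tilde B_jH.$$
So the same map has norm $O(1+\mathcal D)$ on $L^p(l^\infty)$. By interpolation, its norm on $L^p(l^2)$ is $O(J^{-\delta p/2}(1+\mathcal D))$. Apply this with $F_j=\Delta_jF$ and use (15).

Adding the three ranges gives $\mathcal D\ll J^{-\delta}(1+\mathcal D)$. Hence $\mathcal D\ll J^{-\delta}$ for large $J$. ∎

### 4.3. Transference and the integer part

For every $B>0$, Selberg's functions (see [V]) are continuous functions $\chi_\pm(y)=O_B((1+|y|)^{-2})$ with spectrum in $[-B,B]$ such that
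$$\chi_-\le1_{[0,1)}\le\chi_+,\qquad\int\chi_\pm=1\pm1/B.$$
Let $\chi$ be one of them. For $g\in L^p(\mathbb Z)$, the function $F(y)=\sum_m\chi(y-m)g(m)$ has spectrum in $[-B,B]$, and $\|F\|_p\ll\|g\|_p$.

The functions $(A_j-B_j)F$ are all reproduced by convolution with one Schwartz function. So the $L^p(\mathbb Z)$ norm of their maximum is at most a constant times its $L^p(\mathbb R)$ norm. Thus Proposition 9 holds for the operators $g\mapsto(A_j-B_j)F|_{\mathbb Z}$, which are convolutions with summable kernels.

Let $0\le f\in L^p(X)$, and put $F_x(y)=\sum_m\chi(y-m)f(T^mx)$. By Calderón's transference principle and summation over dyadic $J$,
$$(A_j-B_j)F_x(0)\to0\quad\text{for almost every }x.$$

Birkhoff's theorem gives $Y^{-1}\int_0^YF_x\to f^*(x)\int\chi$ as $Y\to\pm\infty$. Since $w/|a'|$ is non-increasing, integration by parts gives the same limit for $W(N)^{-1}\int_{x_0}^NF_x(a(t))w(t)\,dt$. Hence $B_jF_x(0)$ and $A_jF_x(0)$ have that limit too.

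The value $f(T^{\lfloor y\rfloor}x)$ lies between the two functions $F_x(y)$ built from $\chi_\pm$. Letting $B\to\infty$ through the integers, we get
$$\frac1{\omega_j}\sum_{n\in I_j}w(n)f(T^{\lfloor a(n)\rfloor}x)\to f^*(x)\quad\text{almost everywhere.}$$
Summing over blocks and using $f\ge0$ gives
$$\tau^{-1}f^*\le\liminf\mathbb A_Nf\le\limsup\mathbb A_Nf\le\tau f^*.$$
Let $\tau\downarrow1$ along a sequence. Theorem 1 follows by linearity. ∎

## 5. Proof of Theorem 2

We use a standard consequence of Rokhlin's lemma. Suppose $g\ge0$ is bounded on $\mathbb Z$ and $g^p$ has upper mean less than $\varepsilon$. Suppose also that, for the shift and a finite set $\mathcal N$, we have $\max_{N\in\mathcal N}\mathbb A_Ng\ge K$ everywhere. In any aperiodic system, copying $g$ onto a tall tower gives $f\ge0$ with $\int f^p<\varepsilon$ and with $\max_{N\in\mathcal N}\mathbb A_Nf\ge K$ outside a set of arbitrarily small measure.

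Absorb $P(0)$ into $r$, and write $P=\beta R$ with $R\in\mathbb Z[x]$. Let $m$ be large, and let $\nu_m$ be the probability distribution of $R(n)$ modulo $m$. Norms on $\mathbb Z/m\mathbb Z$ use counting measure. Choose $g_0\ge0$ on $\mathbb Z/m\mathbb Z$ with $\|g_0\|_p=1$ and $\sum g_0\nu_m=\|\nu_m\|_{p'}$.

For a large constant $C$, put $\lambda=Cm^{1-1/c}$ and
$$g(x)=\max\{g_0(y):y\in\mathbb Z,\ |x-\beta y|\le\lambda\}\qquad(x\in\mathbb R).$$
The upper mean of $g^p$, on $\mathbb Z$ or on $\mathbb R$, is $O(\lambda/m)=O(m^{-1/c})$.

Given $x$, choose a real $N$ such that
$$m\le|r(N)|\le(1+|\beta|)m,\qquad x+r(N)\in\beta m\mathbb Z.$$
Let $N'$ be the least integer with $W(N')\ge2W(N)$. L'Hôpital's rule gives $(|r|^{1/c})'\ll w/W$. Hence $|r(n)-r(N)|\le\lambda-1$ for $N<n\le N'$, and for these $n$,
$$g(x+\lfloor a(n)\rfloor)\ge g_0(R(n)).$$

Each class modulo $m$ has weight at least $W(N)/m-O(1)$ in $(N,N']$. This is $\gg W(N')/m$, because $\log W(N)\gg m^{1/c}$. Therefore
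$$\mathbb A_{N'}g(x)\gg\|\nu_m\|_{p'}.\tag{16}$$
As $x$ varies, $N'$ ranges over a finite set whose minimum tends to infinity with $m$.

Suppose that
$$\sup_m\,m^{1/(cp)}\|\nu_m\|_{p'}=\infty.\tag{17}$$
Rescaling $g$ and using Rokhlin's lemma, we obtain $f_i\ge0$ with $\|f_i\|_p\le2^{-i}$ and $\sup_{N\ge i}\mathbb A_Nf_i\ge i$ outside a set of measure $2^{-i}$. Then $f=\sum_if_i$ has the property in (a). It remains to check (17).

Let $h\in\mathbb Z[x]$ be a nonconstant irreducible polynomial with $h^{\kappa-1}\mid R'$. It has a root modulo infinitely many primes $\ell$. For large $\ell$ the root is simple, so it lifts to a root $\zeta\in\mathbb Z_\ell$. By Taylor's formula, $n\equiv\zeta\pmod\ell$ implies $R(n)\equiv R(\zeta)\pmod{\ell^\kappa}$. Thus
$$\max\nu_m\ge m^{-1/\kappa}\qquad\text{for }m=\ell^\kappa.\tag{18}$$
This proves (17) when $cp<\kappa$.

Now let $R=x^d$ and $cp=d$, with $p\ge(d+1)/2$. Modulo $\ell^d$, the value $0$ has mass $1/\ell$. The remaining mass consists of atoms of size at least $\ell^{-d}$. For $m=\prod_{\ell\le y}\ell^d$, the Chinese remainder theorem gives
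$$\big(m^{1/d}\|\nu_m\|_{p'}\big)^{p'}\ge\prod_{\ell\le y}\Big(1+(1-1/\ell)\,\ell^{\,d-(d-1)p'}\Big).$$
Here $d-(d-1)p'\ge-1$, so the product diverges as $y\to\infty$. This proves (a).

For (b), run the construction with $c=p=1$ and with $m$ as in (18). Now $\lambda$ is constant and the upper bound on $|r(N)|$ is not needed. So (16) holds for arbitrarily large $N'$. For the rotation $x\mapsto x+1$ of $\mathbb R/\beta m\mathbb Z$, we get $\limsup\mathbb A_Ng\gg m^{-1/\kappa}$ everywhere, while $\int g\ll1/m$. For large $m$, almost everywhere convergence would contradict the bounded convergence theorem. ∎

Corollary 3 follows from Theorems 1 and 2, since $\kappa(x^d)=d$ and $\log^cx$ exceeds every power of $\log\log x$.

## 6. Proof of Theorem 4

**(a)** Write $a=\beta x+r$, and let $f\ge0$. We treat $\beta>0$. For $\beta<0$ the same proof applies to $T^{-1}$ and $\lceil-a\rceil$.

Let $b$ be the inverse function of $a$, so that $b'\to1/\beta$. Put $v=w\circ b$ and $V(M)=\sum_{m\le M}v(m)\sim\beta W(b(M))$. Since $w$ is non-increasing and not integrable, $w'/w\to0$. Thus each $n$ with $\lfloor a(n)\rfloor=m$ has weight $(1+o(1))v(m)$.

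The number of such $n$ is $\#(\mathbb Z\cap[b(m),b(m+1)))$. For large $m$, it lies between the values at $y=b(m)$ of the periodic step functions
$$y\mapsto\#\big(\mathbb Z\cap[y,y+1/\beta\pm\varepsilon)\big),$$
whose means are $1/\beta\pm\varepsilon$. Approximate these from above and below by trigonometric polynomials. It then suffices to prove, for each integer $h$, that
$$\frac1{V(M)}\sum_{m\le M}v(m)e(hb(m))f(T^mx)\to1_{h=0}\,f^*(x)\quad\text{almost everywhere.}\tag{19}$$

For $h=0$ this is Birkhoff's theorem with Abel summation. For $h\ne0$, the upper limit of the modulus is therefore at most $|f|^*$, so it suffices to consider a dense set of $f\in L^1$. By the mean ergodic theorem for $f\mapsto e(h/\beta)f\circ T$, two kinds of functions span a dense set.

The first kind is $f=g-e(h/\beta)g\circ T$ with $g$ bounded. Then $e(hb(m))f(T^mx)=c_m-c_{m+1}+o(1)$, where $c_m=e(hb(m))g(T^mx)$ is bounded. This gives (19).

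The second kind satisfies $f=e(h/\beta)f\circ T$. Then
$$e(hb(m))f(T^mx)=e\big(-hr(b(m))/\beta\big)f(x).$$
This phase has derivative $o(1)$, so the sum in (19) equals
$$\beta f(x)\int_{x_0}^{b(M)}e(-hr(t)/\beta)w(t)\,dt+o(V(M)).$$
Since $r\succ\log W$, the monotone function $w/r'$ is $o(W)$. Integration by parts shows that the integral is $o(V(M))$. This proves (a).

**(b)** Sufficiency is [BMS, Theorem 1.3]. If the condition fails, then $(\log W)'/(\log|a|)'\to\infty$. So for fixed $\varepsilon>0$, the relation $|a(N')|=(1+\varepsilon)|a(N)|$ implies $W(N')/W(N)\to\infty$ as $N\to\infty$.

For large $m$, the set $E_0=\{y\in\mathbb Z:\operatorname{dist}(y,m\mathbb Z)\le3\varepsilon m\}$ has density at most $7\varepsilon$. Given $x\in\mathbb Z$, choose a real $N$ with $m\le|a(N)|\le2m$ and $x+a(N)\in m\mathbb Z$. Then $x+\lfloor a(n)\rfloor\in E_0$ for $N<n\le N'$, and so $\mathbb A_{\lfloor N'\rfloor}1_{E_0}(x)>1-\varepsilon$.

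We finish with the category argument of del Junco and Rosenblatt [JR]. In the measure algebra of an aperiodic system, the family
$$\mathcal U_i=\Big\{E:\mu\Big(\sup_{N\ge i}\mathbb A_N1_E>1-1/i\Big)>1-1/i\Big\}$$
is open. By the construction above and Rokhlin's lemma, it contains sets of arbitrarily small measure. It is closed under taking supersets, so it is dense. By Baire's theorem, some set $E$ and its complement both lie in every $\mathcal U_i$. This $E$ has the required property. ∎

## References

[B] J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, Publ. Math. IHÉS 69 (1989).

[BKQW] M. Boshernitzan, G. Kolesnik, A. Quas, M. Wierdl, *Ergodic averaging sequences*, J. Anal. Math. 95 (2005), 63–103. We follow the statements and numbering given in [BMS].

[BMS] V. Bergelson, S. Mondal, Y. Son, *Weighted ergodic averages along subpolynomials in Hardy fields and applications*, arXiv:2609.14939.

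[DMW] L. Daskalakis, M. Mirek, M. Wierdl, *Pointwise ergodic theorems along sequences of intermediate growth*, arXiv:2609.13626.

[GT] B. Green, T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012).

[IW] A. Ionescu, S. Wainger, *$L^p$ boundedness of discrete singular Radon transforms*, J. Amer. Math. Soc. 19 (2006).

[JR] A. del Junco, J. Rosenblatt, *Counterexamples in ergodic theory and number theory*, Math. Ann. 245 (1979).

[M] K. Mahler, *On the approximation of $\pi$*, Indag. Math. 15 (1953).

[NSW] A. Nagel, E. M. Stein, S. Wainger, *Differentiation in lacunary directions*, Proc. Nat. Acad. Sci. USA 75 (1978).

[RX] É. Ricard, Q. Xu, *A noncommutative martingale convexity inequality*, Ann. Probab. 44 (2016); arXiv:1405.0431.

[T] T. Tao, *The Ionescu–Wainger multiplier theorem and the adeles*, Mathematika 67 (2021); arXiv:2008.05066.

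[V] J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985).

[vdC] J. G. van der Corput, *Neue zahlentheoretische Abschätzungen II*, Math. Z. 29 (1929).
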